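\documentclass[aps,preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hn}[1]{\|#1\|_{*}}
\begin{document}
\title{Higher-Order Thermo-Hydrodynamics with Controlled Error: Breakdown of
the Pair-Correlated Ensemble and Sufficiency of Triple Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error of the generalized nonequilibrium ensemble, built on the densities,
their fluxes of all orders and their correlations, is studied for $N$
classical particles with a smooth mean-field interaction. It is measured in
the $L^1$ norm of the full $N$-particle distribution, with no assumption of
closeness to equilibrium. The ensemble with pair correlations has error
$O(N^{-1/2})$ as long as an explicit number $\kappa(t)$ stays below one. When
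$\kappa(t)>1$ no choice of pair variables makes the error vanish. This happens
after a finite time even for homogeneous, linearly stable states. A
three-particle term restores the error $O(N^{-1/2})$ on every finite time
interval, so three is the lowest order that is always sufficient. Even orders
$k\ge4$ give $O(N^{1-k/2})$. The ensembles are constructed from a closed
triangular set of equations, and the same bounds hold for every realizable
closure of the balance equations that respects the second law.
\end{abstract}
\maketitle

\section{Introduction}

Any hydrodynamics that goes beyond local equilibrium must decide which
variables describe the system, and must express the rest in terms of them.
The nonequilibrium ensemble formalism does this with the distribution of
largest entropy compatible with the chosen variables, corrected by a memory
term \cite{Zub}. Vasconcellos, Ramos and Luzzi \cite{VRL} built in this way a
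nonlinear higher-order thermo-hydrodynamics. Its variables are the densities
of matter and energy, their fluxes of all orders, and the pair correlations
of all these. They stop at pairs because the usual observables are one- and
two-particle quantities. Their derivation is formal, and it gives no bound on
the memory term. It thus leaves open how much of the state the basic variables
retain, and how accurate the equations are once they are closed.

Closures of the BBGKY hierarchy by maximum entropy have a long history
\cite{KS,Singer}, but the principle alone does not guarantee accuracy. At the
one-particle level Junk \cite{Junk} showed that the maximum may fail to exist
arbitrarily near equilibrium. In static models of neural populations, pairwise
maximum-entropy distributions can develop a spurious second mode, or be driven
towards a first-order transition \cite{Ros,DiC}. A related mechanism appears
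below, generated by Hamiltonian dynamics itself.

Rigorous results are most complete for mean-field interactions, the setting in
which the Vlasov equation and its Gaussian fluctuations were established
\cite{BH,Dob}. The relative entropy of the $N$-particle distribution with
respect to the uncorrelated one is bounded in $N$ \cite{JW}, although in
general it does not tend to zero. Corrections in powers of $1/N$, and estimates
of correlation functions, are known for the marginals of a few particles
\cite{PP,Due,KJ}, and likewise for diffusions \cite{HR}. For condensed bosons
the whole wave function can be approximated to every order \cite{Bos}. Closest
to the present work is Ref.~\cite{ALF}, which characterizes the limit of the
ratio between the classical $N$-particle distribution and the uncorrelated one
in terms of the Gaussian fluctuation field, with singular forces in view.
Such a limit describes typical configurations. An ensemble is an exponential
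that must be normalized over \emph{all} configurations, and it can be
dominated by atypical ones. As far as we know, it has not been determined
which ensembles, or which entropic closures, reproduce the $N$-particle state.

This question is answered here for smooth mean-field interactions. We obtain
closed equations for the intensive variables, a sharp criterion for the
validity of the pair ensemble of Ref.~\cite{VRL}, and a proof that this
criterion is violated in ordinary stable states. We then construct ensembles of
third and higher order that are accurate at all finite times. The results are
stated in Section III and proved in the Appendices.

\section{Theoretical Background}

Consider $N$ particles of unit mass with phase points $z_i=(x_i,v_i)$. The
positions lie in the torus $(\mathbb{R}/2\pi\mathbb{Z})^d$, whose measure is
normalized to one, and $v_i\in\mathbb{R}^d$. The Hamiltonian is
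\begin{equation}
\hat H=\sum_i\frac{|v_i|^2}{2}+\frac1{2N}\sum_{i,j}V(x_i-x_j),
\end{equation}
with $V$ smooth and even, of any sign and strength. We put $K=-\nabla V$, so
that $K(0)=0$, and $w(z)=(1+|v|^2)^{1/2}$. The exact distribution $\rho(t)$
solves the Liouville equation with $\rho(0)=f(0)^{\otimes N}$. The probability
density $f(0)=e^{-F_1(0)}$ is smooth and satisfies
\begin{equation}\label{hyp}
F_1(0)\ge c|v|^2-C,\qquad |\partial^\alpha F_1(0)|\le C_\alpha w
\quad(|\alpha|\ge1).
\end{equation}
This allows arbitrary smooth profiles of density and flow, anisotropic
temperatures, and large departures from a Gaussian. A time $T<\infty$ is fixed.
Constants may depend on $T$, $V$, $f(0)$ and the order $k$ introduced below,
but not on $N$ or on $t\in[0,T]$.

A \emph{$k$-body observable} is a sum of real functions, each depending on at
most $k$ particles. We call it \emph{regular} if these functions are $C^1$ in
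time and phase variables and, with their first derivatives, grow at most
polynomially. The \emph{ensembles of order $k$} form the family
\begin{equation}
\G_k=\Big\{e^{-A}:\ A\ \text{a measurable $k$-body observable},\ 
\int e^{-A}d\Gamma=1\Big\}.
\end{equation}
The auxiliary distribution of Ref.~\cite{VRL} belongs to $\G_2$. The fluxes and
correlations used there are the velocity moments of
$\hat n_1=\sum_i\delta_{z_i}$ and of $\hat n_1\otimes\hat n_1$. We keep fluxes
of all orders, and so work with functions of $v$ instead of their Taylor
coefficients.

Write $\E_\sigma$ for the average over a distribution $\sigma$, and
\begin{equation}
S(\sigma)=-\E_\sigma\ln\sigma,\qquad
\D(\sigma|\sigma')=\E_\sigma\ln(\sigma/\sigma')
\ge\tfrac12\|\sigma-\sigma'\|_1^2 ,
\end{equation}
the last being Pinsker's inequality. Suppose the nonequilibrium equations of
state have a solution, that is, some $\bar\rho\in\G_k$ has the same $k$-body
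averages as $\rho$. Then
\begin{equation}\label{info}
S(\bar\rho)-S(\rho)=\D(\rho|\bar\rho)=\min_{G\in\G_k}\D(\rho|G).
\end{equation}
The distance from $\rho$ to $\G_k$ therefore controls both the informational
entropy produced and the norm of the memory part $\rho-\bar\rho$.

We next specify what is meant by closing the equations of evolution. An
\emph{admissible closure of order $k$} is a family of $N$-particle probability
densities $\sigma(t)$, with $\sigma(0)=\rho(0)$ and with each velocity moment
bounded on $[0,T]$, such that
\begin{equation}\label{clos}
\E_{\sigma(t)}A(t)=\E_{\sigma(0)}A(0)+\int_0^t\E_{\sigma(s)}\dot A(s)\,ds,
\qquad S(\sigma(t))\ge S(\sigma(0)),
\end{equation}
for all regular $k$-body $A$. Here $\dot A=\partial_tA+\{A,\hat H\}$. The first
condition amounts to the first $k$ BBGKY equations. For $k=2$ it contains the
balance equations of all fluxes and pair correlations. The exact $\rho$ is
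admissible at every order. So is a solution of the memory-free maximum-entropy
closure for which $\ln\sigma$ is a regular $k$-body observable, since taking
$A=\ln\sigma$ shows that its entropy is constant.

Finally, let $f(t)=e^{-F_1(t)}$ be the global solution \cite{BH,Dob} of the
Vlasov equation,
\begin{equation}\label{vl}
(\partial_t+\ell)F_1=0,\qquad \ell=v\cdot\nabla_x+(K*f)\cdot\nabla_v ,
\end{equation}
where $(K*f)(x)=\int K(x-x')f(z')dz'$. Put $\mu=\hat n_1/N$ and $\nu=\mu-f$.
Let $\la\psi,\nu^j\ra$ denote the integral of $\psi(z_1,\dots,z_j)$ against
$\nu^{\otimes j}$. Since $\mu$ is an exact weak solution of the Vlasov equation,
along every trajectory
\begin{equation}\label{nu}
\frac{d}{dt}\la\psi,\nu\ra=\la\mathcal L\psi,\nu\ra
+\la(K*\nu)\cdot\nabla_v\psi,\nu\ra ,
\end{equation}
with
\begin{equation}
\mathcal L\psi(z)=\ell\psi(z)+\int K(x'-x)\cdot\nabla_v\psi(z')\,f(z')\,dz' .
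\end{equation}

\section{Thermo-Hydrodynamics with Controlled Correlations}

We begin with the intensive variables. For $j\ge2$ define symmetric functions
$F_j(z_1,\dots,z_j;t)$ by $F_j(0)=0$ and
\begin{equation}\label{hier}
\Big(\partial_t+\sum_{i=1}^j\mathcal L_i\Big)F_j=-j(j-1)\,\mathrm{Sym}
\big[K(x_1-x_j)\cdot\nabla_{v_1}F_{j-1}(z_1,\dots,z_{j-1})\big].
\end{equation}
Here $\mathcal L_i$ acts on $z_i$, and Sym averages over permutations. Each
equation is linear and involves only lower orders, so no truncation is needed.
The solutions exist for all times (Appendix A). Backward equations of a similar
kind underlie the duality method of Refs.~\cite{BDJ,KJ}. Set
\begin{equation}
\Psi_k=\la F_1,\mu\ra+\sum_{j=2}^k\frac1{j!}\la F_j,\nu^j\ra .
\end{equation}
Because $\int f\nabla_vF_1\,dv=0$, the time derivative of $\la F_1,\mu\ra$ is
$\la(K*\nu)\cdot\nabla_vF_1,\nu\ra$. By Eqs.~(\ref{nu}) and (\ref{hier}), each
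further term cancels the derivative of the preceding sum and leaves one of the
next degree:
\begin{equation}\label{res}
\dot\Psi_k=\frac1{(k-1)!}
\la K(x_1-x_{k+1})\cdot\nabla_{v_1}F_k,\nu^{k+1}\ra .
\end{equation}

Appendix A introduces a norm $\|\nu\|$ and a stronger Hilbert norm $\hn\nu$,
both typically of order $N^{-1/2}$. It shows that their values at different
times on one trajectory are comparable. Now $\ln\rho$ is constant along
trajectories and equals $-N\Psi_k$ at $t=0$. Integrating Eq.~(\ref{res}) gives,
at every point of phase space,
\begin{equation}\label{exp}
|\ln\rho(t)+N\Psi_k(t)|\le CN\|\nu(t)\|^{k+1}.
\end{equation}
For $k=2$ this is a smooth-force form of the Gaussian description of
Ref.~\cite{ALF}, and we claim no novelty for that description.

Equation (\ref{exp}) does not imply that $e^{-N\Psi_2}$, once normalized, is
close to $\rho$. Under this weight a macroscopic profile $\mu\ne f$ has the
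free energy per particle $\D(\mu|f)+\frac12\la F_2,(\mu-f)^2\ra$, which may be
negative. The relevant number is
\begin{equation}\label{kappa}
\kappa(t)=\sup_{0<\D(\mu|f(t))<\infty}
\frac{-\la F_2(t),(\mu-f(t))^2\ra}{2\,\D(\mu|f(t))},
\end{equation}
the supremum being over one-particle probability densities. It is independent
of $N$, and $\kappa(t)\le Ct$ by Appendix A.

The ensembles that we use are
\begin{equation}\label{ens}
\bar\rho_k=Z_k^{-1}e^{-N\Phi_k},\qquad
\Phi_k=\begin{cases}
\Psi_2, & k=2,\\[2pt]
\displaystyle\Psi_2+\frac{1-\eta}{6}\sum_a
\frac{\la\chi_a,\nu\ra^3}{\la\chi_a,f\ra^2}, & k=3,\\[10pt]
\Psi_{k-1}+\Lambda\hn\nu^{\,k}, & k=4,6,\dots
\end{cases}
\end{equation}
The finite smooth partition of unity $\{\chi_a(z)\}$ and the number
$\eta\in(0,1)$ are chosen in Appendix B, and the constant $\Lambda$ in
Appendix C. None of them depends on $N$. In each case $\Phi_k$ is a polynomial
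of degree at most $k$ in $\hat n_1$, so $\bar\rho_k\in\G_k$. The cubic term in
$\Phi_3$ is not the one given by $F_3$. It cancels the cubic term of the
coarse-grained entropy. On typical configurations its contribution to the
exponent is $O(N^{-1/2})$, but it removes all spurious phases.

\medskip\noindent\textbf{Theorem 1 (accuracy).} \emph{Let $k=3$, or let $k\ge4$
be even, or let $k=2$ and $\sup_{t\le T}\kappa(t)<1$. Put $r_N=N^{-1}$ for
$k=2,3$ and $r_N=N^{2-k}$ otherwise. Every admissible closure $\sigma$ of order
$k$ satisfies, for $0\le t\le T$,}
\begin{equation}\label{main}
\D(\sigma(t)|\bar\rho_k(t))\le Cr_N,\qquad
\|\sigma(t)-\rho(t)\|_1\le C\sqrt{r_N},
\end{equation}
\emph{with $C$ independent of $\sigma$. In particular
$\D(\rho(t)|\bar\rho_k(t))\le Cr_N$.}
\medskip

The proof is in Appendix C. The bound covers the joint probability law of all
densities and fluxes, including their fluctuations on every scale. By
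Eq.~(\ref{info}), the informational entropy produced in the whole system is at
most $Cr_N$, and the memory part has norm at most $C\sqrt{r_N}$.

The restriction imposed for $k=2$ is not a defect of our choice of variables.

\medskip\noindent\textbf{Theorem 2 (failure of pair ensembles).} \emph{If
$\kappa(t)>1$, then}
\begin{equation}\label{fail}
\liminf_{N\to\infty}\ \inf_{G\in\G_2}\|\rho(t)-G\|_1>0 .
\end{equation}
\emph{The same holds with $\G_1$ in place of $\G_2$ as soon as
$\la F_2(t),(\mu-f(t))^2\ra\ne0$ for some probability density $\mu$ with
$\mu/f(t)$ bounded.}
\medskip

The proof is in Appendix D. The one- and two-particle terms of $G$ may be
unbounded, discontinuous and $N$-dependent. Thus, beyond the threshold, no
solution of the pair equations of state approximates $\rho$, even if it is fed
with the exact one- and two-particle averages. The quadratic approximation to
the free energy at $f$ always remains positive [Eq.~(\ref{coer})]. The failure
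is therefore of first-order type: it comes from a distant profile.

It remains to see that the threshold is crossed.

\medskip\noindent\textbf{Theorem 3 (occurrence).} \emph{Let $d\ge2$ and let
$f=e^{-F_1(v)}$ be homogeneous, hence stationary. Let $Q\in\mathbb{Z}^d$ be a
nonzero wavevector with $\lambda=\int Ve^{-iQ\cdot x}dx\neq0$. Assume the
Penrose stability condition \cite{Pen} for this mode,}
\begin{equation}\label{pen}
\epsilon(\zeta)=1+\lambda|Q|^2\int_0^\infty d\tau\,\tau e^{-\zeta\tau}
\int dv\,e^{i\tau Q\cdot v}f(v)\ne0\qquad(\mathrm{Re}\,\zeta\ge0).
\end{equation}
\emph{If $Q\cdot\nabla F_1(v)$ is not a function of $Q\cdot v$ alone, then
$\kappa(t)\ge ct/\ln t$ for all large $t$, with $c>0$ independent of $t$.}
\medskip

The proof is in Appendix E. The last hypothesis says that the integrand of the
Lenard--Balescu collision term does not vanish identically for the mode $Q$.
The breakdown, however, occurs at a time independent of $N$, long before
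collisional relaxation. A simple example is a Gaussian state with anisotropic
pressure, $F_1=\frac12v\cdot Mv+\text{const}$, with $\lambda>0$ and $Q$ not an
eigenvector of $M$. Its marginal along $Q$ is Maxwellian, so Eq.~(\ref{pen})
holds.

More generally, suppose that all modes $Q\ne0$ are coupled and stable. If the
last hypothesis fails for all of them, every $Q$ is an eigenvector of the
Hessian of $F_1$. The Hessian is then a multiple of the identity, and for
$d\ge2$ the multiple must be constant. Hence the pair ensemble eventually fails
for \emph{every} such homogeneous state other than a Maxwellian. The results
are collected in Table I.

\begin{table}[h]
\begin{tabular}{||c|c|c||}\hline
Order of the ensemble & Condition & $L^1$ error as $N\to\infty$\\ \hline
$1$ & nontrivial $F_2$ & does not vanish\\ \hline
$2$ & $\sup_{t\le T}\kappa(t)<1$ & $O(N^{-1/2})$\\ \hline
$2$ & $\kappa(t)>1$ & does not vanish\\ \hline
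$3$ & any finite $T$ & $O(N^{-1/2})$\\ \hline
$k\ge4$, even & any finite $T$ & $O(N^{1-k/2})$\\ \hline
\end{tabular}
\caption{Accuracy of the generalized ensembles for the full $N$-particle
distribution.}
\end{table}

\section{Concluding Remarks}

For mean-field systems, the formal closure of Ref.~\cite{VRL} has been replaced
by one with error bounds. Pair correlations describe the whole state while
$\kappa<1$, and cannot do so when $\kappa>1$. Triple correlations suffice on
every finite time interval, and higher orders reach any inverse power of $N$.
The ensembles follow from Eqs.~(\ref{vl}) and (\ref{hier}), with no equations
of state to invert. Any other closure of the same order that is realizable and
respects the second law is equally accurate.

The scope of these statements should be kept in mind. They concern an isolated
classical system with smooth mean-field forces, initial data obeying
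Eq.~(\ref{hyp}), and times independent of $N$. Short-range forces, reservoirs,
quantum systems and truncation in the order of the fluxes are not treated. We
have not proved that the self-consistent maximum-entropy closure has a solution.
Theorem 1 applies to any admissible one, whereas the ensembles of
Eq.~(\ref{ens}) always exist. Theorem 2 concerns the full distribution and does
not contradict the accuracy of few-particle marginals. The case $\kappa=1$, and
the optimality of the rates, are left open.

\appendix
\section{Intensive Variables and Size of the Fluctuations}

Let $\mathcal B_j$ be the class of smooth functions of $z_1,\dots,z_j$ each of
whose derivatives, including the function itself, is bounded by a multiple of
$\sum_iw(z_i)$. For probability measures $\mu(t)$, the vector field $(v,K*\mu)$
is divergence free, and its derivatives of order at least one are bounded
uniformly in $\mu$. Its flow on $[0,T]$ has bounded derivatives and changes $v$
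by a bounded amount, so it preserves $\mathcal B_j$. In particular $F_1(t)$
obeys Eq.~(\ref{hyp}) uniformly, and $F_1\le Cw^2$.

After an integration by parts, the integral term of $\mathcal L\psi$ becomes
\begin{equation}
\int\psi(z')\,K(x'-x)\cdot\nabla_vF_1(z')\,f(z')\,dz' .
\end{equation}
This is bounded in the weighted supremum norms defining $\mathcal B_j$, with no
loss of derivatives. Picard iteration along the characteristics of $\ell$
therefore solves Eq.~(\ref{hier}) successively, with $F_j\in\mathcal B_j$ for
$j\geq2$, uniformly on $[0,T]$. It also gives $|F_2|\le Ct(w+w')$, where
$w'=w(z')$.

Define
\begin{equation}
\|\nu\|=\sup\{\la\psi,\nu\ra:\ |\partial^\alpha\psi|\le w\ \text{for}\
|\alpha|\le d+2\},
\end{equation}
and let $\hn\nu$ be the norm dual to the Hilbert space with squared norm
$\sum_{|\alpha|\le d+2}\int|\partial^\alpha\psi|^2w^{-2d-2}dz$. Then
$\|\nu\|\le C\hn\nu$. By Sobolev's embedding, $z\mapsto\delta_z$ is $C^1$ in
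the dual space, with polynomial growth. Hence $\hn\nu^2$ is a regular two-body
observable. Testing in one variable at a time, or else using
$\|\nu\|_1\le2$, we get for $F\in\mathcal B_j$
\begin{equation}\label{mult}
|\la F,\nu^j\ra|\le C\min\{\|\nu\|^j,\,1+\la w,\mu\ra\},\qquad
\la w,\mu\ra\le C(1+\|\nu\|).
\end{equation}
Thus $\Phi_k\ge\la F_1,\mu\ra-C(1+\la w,\mu\ra)$, and all the ensembles of
Eq.~(\ref{ens}) are normalizable, with Gaussian tails.

Next we compare $\nu$ at two times $s,t$ on one trajectory. Let $\psi_r$ be
transported by the flow of $(v,K*\mu)$, with $\psi_s=\psi$. Then
\begin{equation}
\frac d{dr}\la\psi_r,\nu(r)\ra=\la(K*\nu(r))\cdot\nabla_v\psi_r,f(r)\ra ,
\end{equation}
and $\sup|K*\nu|\le C\|\nu\|$. Transport is bounded on the test functions that
define $\|\cdot\|$. On the Hilbert space its norm is at most $e^{C|r-s|}$, by
the usual energy estimate. Gronwall's lemma gives, for either ordering of the
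times,
\begin{equation}\label{stab}
\|\nu(s)\|\le C\|\nu(t)\|,\qquad \hn{\nu(s)}\le e^{C|t-s|}\hn{\nu(t)} .
\end{equation}
This proves Eq.~(\ref{exp}), and also that $\hn\nu^k$ has time derivative
bounded by $C\hn\nu^k$.

Under both $f(t)^{\otimes N}$ and $\rho(t)$ we have, for every $p\geq1$ and some
$c_0>0$,
\begin{equation}\label{conc}
\E\hn\nu^p\le C_pN^{-p/2},\qquad \E\,e^{c_0N\|\nu\|^2}\le C .
\end{equation}
By Eq.~(\ref{stab}) it is enough to treat product measures. The first bound is
then the Marcinkiewicz--Zygmund inequality for independent centered vectors in
a Hilbert space. For the second, reveal the particles one at a time. The $i$th
martingale increment of $\|\nu\|$ is at most $(w(z_i)+\la w,f\ra)/N$ in
absolute value, and $w(z_i)$ has Gaussian tails. Hence
$\E\exp[b(\|\nu\|-\E\|\nu\|)]\le e^{Cb^2/N}$ for all real $b$. Together with
$\E\|\nu\|\le CN^{-1/2}$, this gives the claim.

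Finally, the weighted Pinsker inequality of Bolley and Villani \cite{BV} states,
for $\varphi\ge0$ and $\D=\D(\mu|f)$, that
$\la\varphi,|\mu-f|\ra\le(\frac32+\ln\la e^{2\varphi},f\ra)(\sqrt\D+\D/2)$.
Take for $\varphi$ a small multiple of $w^2$, and use
$\|\mu-f\|_1\le\min\{2,\sqrt{2\D}\}$. This yields
\begin{equation}\label{bv}
\|\mu-f\|_1\,\la w^2,|\mu-f|\ra\le C\,\D(\mu|f),
\end{equation}
from which $\kappa(t)\le Ct$ follows.

\section{The Three-Particle Term}

We first show that the pair term is always locally stable. Let $hf$ solve the
linearized Vlasov equation, that is,
\begin{equation}\label{lin}
(\partial_t+\ell)h=(K*(hf))\cdot\nabla_vF_1 .
\end{equation}
With $|h|_f^2=\int h^2f\,dz$ we have
\begin{equation}
\frac{d}{dt}|h|_f^2=2\la K(x_1-x_2)\cdot\nabla_vF_1(z_1),(hf)^2\ra .
\end{equation}
By Eq.~(\ref{hier}), $\la F_2,(hf)^2\ra$ has the opposite derivative. Therefore
\begin{equation}\label{cons}
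|h(t)|_{f(t)}^2+\la F_2(t),(h(t)f(t))^2\ra=|h(0)|_{f(0)}^2 .
\end{equation}
Since $\nabla_vF_1\in L^2(f)$, Eq.~(\ref{lin}) can be solved in both directions
of time, and $|h(t)|_{f(t)}\le C|h(0)|_{f(0)}$. So there is $\eta\in(0,1)$ such
that, for all $t\le T$ and $h\in L^2(f)$,
\begin{equation}\label{coer}
\la F_2,(hf)^2\ra\ge-(1-\eta)|h|_f^2 .
\end{equation}

Let $\{\chi_a\}$ be a finite smooth partition of unity, with $\chi_a\geq 0$ and
none identically zero. For a probability density $\mu$ put $\nu=\mu-f$ and
\begin{equation}
p_a=\la\chi_a,f\ra,\qquad y_a=\la\chi_a,\nu\ra/p_a\ge-1 .
\end{equation}
Coarse graining decreases the relative entropy. Moreover
$(1+y)\ln(1+y)-y\ge y^2/2-y^3/6$ for $y\ge-1$, because the fourth derivative of
the left side is positive. Hence
\begin{equation}\label{cg}
\D(\mu|f)+\frac16\sum_ap_ay_a^3\ge\frac12\sum_ap_ay_a^2 .
\end{equation}
Let $g_{ab}$ be the average of $F_2$ with the weight
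$\chi_af\otimes\chi_bf/(p_ap_b)$, and put
$\tilde F_2=\sum_{a,b}g_{ab}\,\chi_a\otimes\chi_b$. The function
$h=\sum_ay_a\chi_a$ satisfies $|h|_f^2\le\sum_ap_ay_a^2$ by Jensen's
inequality, and $\la F_2,(hf)^2\ra=\la\tilde F_2,\nu^2\ra$. Equations
(\ref{coer}) and (\ref{cg}) then give
\begin{equation}\label{three}
\D(\mu|f)+\frac12\la F_2,\nu^2\ra+\frac{1-\eta}6\sum_ap_ay_a^3
\ge\eta\,\D(\mu|f)+\frac12\la F_2-\tilde F_2,\nu^2\ra .
\end{equation}

For any $\varepsilon>0$ the partition can be chosen so that, for all $t\le T$,
\begin{equation}\label{part}
|F_2-\tilde F_2|\le\varepsilon(w^2+w'^2).
\end{equation}
To see this, take $R\geq1$ and a function $\chi_0(v)$ that vanishes for
$|v|\le R$ and equals one for $|v|\ge R+1$. Take the other $\chi_a$ with
supports of diameter at most $\delta\le1$. Since $F_1\le Cw^2$, we have
$p_0\ge e^{-CR^2}$. Jensen's inequality applied to $e^{cw^2}$ shows that the
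average of $w$ with the weight $\chi_0f/p_0$ is at most $CR$. Thus
$|\tilde F_2|\le C(w+w')$, with $C$ independent of $R$ and $\delta$. If
$\max(|v|,|v'|)\ge R$, the left side of Eq.~(\ref{part}) is consequently at
most $C(w^2+w'^2)/R$. Otherwise it is at most $CR\delta$. It suffices to choose
$R$ large and then $\delta$ small.

By Eqs.~(\ref{bv}) and (\ref{part}), the last term of Eq.~(\ref{three}) is at
least $-C\varepsilon\D(\mu|f)$. We fix $\varepsilon$ with
$C\varepsilon\le\eta/2$. Writing $P=\Phi_3-\la F_1,\mu\ra$ and
$\gamma=\eta/2$, we obtain
\begin{equation}\label{gap}
-P(\mu)\le(1-\gamma)\,\D(\mu|f)\qquad\text{for all $\mu$ and all $t\le T$.}
\end{equation}
If $\sup_{t\le T}\kappa<1$, the same inequality holds for
$P=\Phi_2-\la F_1,\mu\ra$ and some $\gamma\in(0,1)$, by the definition of
$\kappa$.

\section{The Error of the Closed Equations}

We prove Theorem 1, omitting the index $k$. Put $\Theta=N\Phi+\ln\rho$, so that
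$\bar\rho=\rho e^{-\Theta}/Z$, and put $J=N\dot\Phi$. Define
\begin{equation}
B=N\min\{\|\nu\|^3,\|\nu\|^2\}\quad(k=2,3),\qquad
B=N\hn\nu^k\quad(k\ge4).
\end{equation}
Equations (\ref{res}), (\ref{mult}) and (\ref{stab}) give
\begin{equation}\label{TB}
|\Theta|+|J|\le CB .
\end{equation}
For $k=3$ we also use that $p_a\ge c$ and $|\dot p_a|\le C$, and that
$\la\chi_a,\nu\ra$ and its time derivative are bounded by $C\min\{1,\|\nu\|\}$.
The latter follows from Eq.~(\ref{nu}), as $\nabla\chi_a$ has compact support.
For even $k\ge4$, Eq.~(\ref{exp}) allows us to fix $\Lambda$ so large that
$\Theta\ge B$.

The estimates needed are
\begin{equation}\label{key}
c\le Z\le C,\qquad \E_\rho B^2+\E_{\bar\rho}\big[B^2e^{cB}\big]\le Cr_N .
\end{equation}
The bound on $\E_\rho B^2$ follows from Eq.~(\ref{conc}). Then
$Z\ge\exp(-\E_\rho\Theta)\ge c$ by Jensen's inequality. For even $k\ge4$ we have
$Z\le1$ and $\bar\rho\le C\rho e^{-B}$, which completes Eq.~(\ref{key}).

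For $k=2,3$ it suffices to show that, for some $c_1>0$,
\begin{equation}\label{int}
\int e^{-N\Phi+c_1N\|\nu\|^2}d\Gamma\le C ,
\end{equation}
because $B\le N\|\nu\|^2$ and $B^2\le N^{-1}(N\|\nu\|^2)^3$. On the set
$\|\nu\|\le\delta$ the integrand is at most
$\rho\exp[(C\delta+c_1)N\|\nu\|^2]$. For small $\delta$ and $c_1$ its integral
is bounded, by Eq.~(\ref{conc}). On the complement we write
$e^{-N\Phi}=f^{\otimes N}e^{-NP}$. H\"older's inequality bounds the integral by
\begin{equation}\label{hol}
\Big(\E_{f^{\otimes N}}e^{-NP/(1-\gamma)}\Big)^{1-\gamma}
\Big(\E_{f^{\otimes N}}\big[e^{c_1N\|\nu\|^2/\gamma}\,
1_{\|\nu\|>\delta}\big]\Big)^{\gamma}.
\end{equation}
If $c_1\le\gamma c_0/2$, the second factor is at most
$Ce^{-\gamma c_0\delta^2N/2}$.

For the first factor we use Sanov's theorem in the Wasserstein distance $W_1$,
with rate function $\D(\cdot|f)$. It holds when $f$ has all exponential moments
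\cite{WWW}, as is the case here. The function $P$ is continuous in $W_1$, and
$|P|\le C(1+\la w,\mu\ra)$, so the moment condition of Varadhan's lemma
(Theorem 4.3.1 of Ref.~\cite{DZ}) is met. Therefore
\begin{equation}
\limsup_{N\to\infty}\frac1N\ln\E_{f^{\otimes N}}e^{-NP/(1-\gamma)}
\le\sup_\mu\Big[-\frac{P(\mu)}{1-\gamma}-\D(\mu|f)\Big]\le0,
\end{equation}
by Eq.~(\ref{gap}). This is uniform in $t$. Indeed, pulling $\mu$ back by the
flow of $\ell$ makes $P$ a jointly continuous function of $(t,\mu)$, with the
fixed reference measure $f(0)$. The same lemma then applies to the pair
$(t_N,\mu)$ along any convergent sequence of times $t_N$. The product in
Eq.~(\ref{hol}) is thus bounded, which proves Eqs.~(\ref{int}) and (\ref{key}).

We conclude with the relative entropy method \cite{Yau,JW}, which turns out to
need only Eq.~(\ref{clos}) and not the Liouville equation. At $t=0$,
\begin{equation}
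\D(\rho|\bar\rho)=\E_\rho\Theta+\ln\E_\rho e^{-\Theta}
\le\E_\rho(e^{-\Theta}-1+\Theta)
\le\tfrac12\E_\rho\Theta^2+\tfrac12Z\,\E_{\bar\rho}\Theta^2\le Cr_N .
\end{equation}
At later times $\D(\sigma|\bar\rho)=-S(\sigma)+\E_\sigma N\Phi+\ln Z$, and
$N\Phi$ is a regular $k$-body observable. Also
$d\ln Z/dt=-\E_{\bar\rho}J$, since $\E_{\bar\rho}\{\Phi,\hat H\}=0$. By
Eq.~(\ref{clos}),
\begin{equation}
\D(\sigma(t)|\bar\rho(t))\le U(t)\equiv\D(\rho(0)|\bar\rho(0))
+\int_0^t(\E_\sigma J-\E_{\bar\rho}J)\,ds .
\end{equation}
For small $b>0$, the Gibbs variational inequality and Eqs.~(\ref{TB}) and
(\ref{key}) give
\begin{align}
b\,(\E_\sigma J-\E_{\bar\rho}J)
&\le\D(\sigma|\bar\rho)+\ln\E_{\bar\rho}e^{bJ}-b\,\E_{\bar\rho}J\nonumber\\
&\le U+\tfrac12b^2\,\E_{\bar\rho}\big[J^2e^{b|J|}\big]\le U+Cr_N .
\end{align}
Gronwall's lemma yields $U\le Cr_N$, the first part of Eq.~(\ref{main}). This
applies to $\sigma=\rho$ as well, and Pinsker's inequality with the triangle
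inequality gives the second part.

\section{The Failure of All Pair Ensembles}

Fix $t$. The key to Theorem 2 is that a sum over pairs which is small on
typical configurations cannot be extensive on those of another profile.

\medskip\noindent\textbf{Lemma.} \emph{Let $j=1$ or $2$, and let $A_N$ be
measurable $j$-body observables that tend to zero in probability under
$f^{\otimes N}$. If $\mu\le Mf$ is a probability density, then $N^{-j/2}A_N$
tends to zero in probability under $\mu^{\otimes N}$.}
\medskip

To prove it, put $p=1/(2M)$ and write $f=p\mu+(1-p)\mu'$, where $\mu'$ is a
probability density. Draw independently points $u_i$ from $\mu$, points $u_i'$
from $\mu'$, and variables $\xi_i\in\{0,1\}$ with mean $p$. Let $z_i=u_i$ if
$\xi_i=1$, and $z_i=u_i'$ otherwise. The configuration $(z_i)$ has the law
$f^{\otimes N}$.

For fixed $u,u'$, the quantity $A_N$ is a multilinear polynomial in $\xi$ of
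degree at most $j$. Let $s_N^2=\E_\xi A_N^2$. Bonami's lemma for biased
variables (Chapter 9 of Ref.~\cite{OD}) gives $\E_\xi A_N^4\le C_ps_N^4$. By the
Paley--Zygmund inequality, $A_N^2\ge s_N^2/2$ with $\xi$-probability at least
$1/(4C_p)$. Consequently, for each $\varepsilon>0$,
\begin{equation}
\mathrm{Prob}(s_N^2>\varepsilon)\le
4C_p\,\mathrm{Prob}(A_N^2>\varepsilon/2)\to0 .
\end{equation}
Now expand $A_N$ in the orthonormal products of at most $j$ of the functions
$(\xi_i-p)/\sqrt{p(1-p)}$, and evaluate it at $\xi=(1,\dots,1)$. The
Cauchy--Schwarz inequality gives
\begin{equation}
|A_N(u_1,\dots,u_N)|\le s_N\,(1+N/p)^{j/2}.
\end{equation}
Since $(u_i)$ has the law $\mu^{\otimes N}$, the Lemma follows.

Suppose now that $\|\rho-G_N\|_1\to0$ along a subsequence, with $G_N\in\G_2$.
In this paragraph $\nu$ denotes the empirical fluctuation $\hat n_1/N-f$. By
Eqs.~(\ref{exp}) and (\ref{conc}),
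\begin{equation}\label{lr}
\ln(\rho/f^{\otimes N})=-\frac N2\la F_2,\nu^2\ra+o(1)
\end{equation}
in probability under $f^{\otimes N}$, and the right side is bounded in
probability. For any set $\Omega$ and any $L$,
\begin{equation}
f^{\otimes N}(\Omega)\le e^L\rho(\Omega)
+f^{\otimes N}\big(\rho/f^{\otimes N}<e^{-L}\big).
\end{equation}
So convergence in probability under $\rho$ implies the same under
$f^{\otimes N}$. In particular $\ln(G_N/\rho)\to0$ under $f^{\otimes N}$, and
therefore so does the two-body observable
\begin{equation}\label{AN}
A_N=\ln(G_N/f^{\otimes N})+\frac N2\la F_2,\nu^2\ra .
\end{equation}

If $\kappa>1$, there is a probability density $\mu$ with
\begin{equation}
I\equiv\D(\mu|f)+\tfrac12\la F_2,(\mu-f)^2\ra<0 .
\end{equation}
We may assume that $\mu/f$ is bounded. Indeed, replacing $\mu$ by the
normalized $\min(\mu,Mf)$ changes both terms arbitrarily little for large $M$,
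as finite entropy implies $\la w,\mu\ra<\infty$. The Lemma and the law of large
numbers give, in probability under $\mu^{\otimes N}$,
\begin{equation}
\frac1N\ln\frac{G_N}{\mu^{\otimes N}}
=\frac{A_N}N-\frac12\la F_2,\nu^2\ra-\frac1N\sum_i\ln\frac{\mu}{f}(z_i)
\ \longrightarrow\ |I|>0 .
\end{equation}
But $G_N$ is normalized, so by Markov's inequality
$G_N/\mu^{\otimes N}>e^{N|I|/2}$ has probability at most $e^{-N|I|/2}$. This
contradiction proves Eq.~(\ref{fail}).

If instead $G_N\in\G_1$, then $X_N=\ln(G_N/f^{\otimes N})$ is a one-body
observable, and it is bounded in probability under $f^{\otimes N}$. Apply the
Lemma with $j=1$ to $X_N/\sqrt N$, and with $j=2$ to $A_N$. Both $X_N/N$ and
$A_N/N$ tend to zero under $\mu^{\otimes N}$. Equation (\ref{AN}) then forces
$\la F_2,(\mu-f)^2\ra=0$ whenever $\mu/f$ is bounded. This proves the last part
of Theorem 2.

\section{The Threshold in Stable Homogeneous States}

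We prove Theorem 3. Put $a(v)=Q\cdot\nabla F_1(v)$. By hypothesis there are
velocities $v_1,v_2$ with $Q\cdot v_1=Q\cdot v_2=\omega$ and
$a(v_1)\ne a(v_2)$. For $t\ge2$, let $b_1,b_2$ be the uniform probability
densities on the balls of radius $t^{-2}$ about these velocities. With complex
numbers $|\gamma_m|\le\frac12$ to be chosen, consider the probability density
\begin{equation}
\mu=\sum_{m=1,2}b_m(v)\Big[\frac12+\mathrm{Re}\,(\gamma_me^{iQ\cdot x})\Big].
\end{equation}
Its entropy cost is only logarithmic: $\D(\mu|f)\le C\ln t$. Constants in this
Appendix do not depend on $t$.

Solve Eq.~(\ref{lin}) backwards from $h(t)=(\mu-f)/f$, and let $\tau$ be the
time measured backwards from $t$. The Fourier modes decouple, and the
homogeneous one is constant. The rest of $h$ is
$\mathrm{Re}(\hat he^{iQ\cdot x})$, where
\begin{equation}
\partial_\tau\hat h=i(Q\cdot v)\hat h+i\lambda a\,n,\qquad
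f\hat h|_{\tau=0}=\gamma_1b_1+\gamma_2b_2 ,
\end{equation}
and $n=\int\hat hf\,dv$. With $q=\int a\hat hf\,dv$, Eq.~(\ref{cons}) gives
\begin{equation}\label{work}
\la F_2(t),(\mu-f)^2\ra=\frac12\int_0^td\tau\,\frac{d}{d\tau}\int|\hat h|^2f\,dv
=-\lambda\int_0^t\mathrm{Im}(n\bar q)\,d\tau .
\end{equation}
By Duhamel's formula,
\begin{equation}
n=n_0+i\lambda\,W^{(1)}*n,\qquad q=q_0+i\lambda\,W^{(2)}*n,\qquad
W^{(m)}(\tau)=\int e^{i\tau Q\cdot v}a^mf\,dv ,
\end{equation}
with convolutions over $[0,\tau]$. Both kernels are integrable, since $a^mf$ is
a Schwartz function. The free terms satisfy, uniformly for $0\le\tau\le t$,
\begin{equation}
n_0=e^{i\omega\tau}[\alpha+O(1/t)],\qquad
q_0=e^{i\omega\tau}[\beta+O(1/t)],
\end{equation}
where $\alpha=\gamma_1+\gamma_2$ and $\beta=\gamma_1a(v_1)+\gamma_2a(v_2)$.

Let a tilde denote the Laplace transform. An integration by parts in $v$ shows
that $1-i\lambda\tilde W^{(1)}=\epsilon$. By Eq.~(\ref{pen}) and the
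Paley--Wiener theorem for Volterra equations (Chapter 2 of Ref.~\cite{GLS}),
$n=n_0+r*n_0$ with an integrable kernel $r$ such that $1+\tilde r=1/\epsilon$.
It follows that
\begin{equation}
ne^{-i\omega\tau}=\frac{\alpha}{\epsilon(i\omega)}+\dots,\qquad
qe^{-i\omega\tau}=\beta+\theta\alpha+\dots,\qquad
\theta=\frac{i\lambda\tilde W^{(2)}(i\omega)}{\epsilon(i\omega)} .
\end{equation}
The omitted terms are bounded by $C/t$ plus a fixed bounded function of $\tau$
that vanishes at infinity. Inserting this in Eq.~(\ref{work}), we get
\begin{equation}
\lim_{t\to\infty}\frac1t\la F_2(t),(\mu-f)^2\ra
=-\lambda\,\mathrm{Im}\,
\frac{\alpha\,\overline{(\beta+\theta\alpha)}}{\epsilon(i\omega)} .
\end{equation}
Since $a(v_1)\ne a(v_2)$, the linear map
$(\gamma_1,\gamma_2)\mapsto(\alpha,\beta+\theta\alpha)$ is invertible. We can
therefore choose $\gamma_1,\gamma_2$, independent of $t$, that make the limit
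negative. In Eq.~(\ref{kappa}) the numerator is then at least $ct$ and the
denominator at most $C\ln t$, which proves Theorem 3.

\end{document}
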